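\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\tV}{\widetilde{V}}
\DeclareMathOperator{\re}{Re}

\title[One ripple suffices]{One ripple suffices: generic instability in STFT phase retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Alaifari, Pineau, Taylor and Wellershoff states that short-time Fourier transform phase retrieval is locally unstable on a dense set of signals, even when the data are measured in weighted Sobolev norms. We give a short proof in which one ripple and the Baire category theorem replace their infinite series of ripples. It also shows that instability is generic.

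The proof covers all dimensions and the whole range of exponents, under a finite smoothness assumption on the window. This assumption holds for every Schwartz window, and for arbitrary windows in part of the range. It is absent from the original statement, but it cannot be dropped: we construct a rough window which meets the original hypotheses and has a whole ball of uniformly stable signals. Thus the original statement is false in its full generality.
\end{abstract}

\maketitle

\section{Introduction}
In ptychography, an object is illuminated through a moving mask and only the intensities of the diffracted waves are recorded. If $f\in L^2(\R^d)$ is the object and $0\neq\phi\in L^2(\R^d)$ is the mask, or \emph{window}, the data amount to the modulus of the short-time Fourier transform (STFT)
\[
V_\phi f(z)=\int_{\R^d}f(t)\overline{\phi(t-x)}e^{-2\pi i t\cdot\omega}\,dt,\qquad z=(x,\omega)\in\R^{2d}.
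\]
At best, these data determine $f$ up to a unimodular constant. We ask whether the reconstruction is Lipschitz at a given $f$ when errors in the data are measured in the strong norm
\[
\|F\|_{W^{s,p}_r}:=\|\langle z\rangle^rF\|_{L^p(\R^{2d})}+\|\langle\nabla\rangle^sF\|_{L^p(\R^{2d})},
\qquad \langle z\rangle=(1+|z|^2)^{1/2}.
\]

\begin{definition}
Given $\phi$ and exponents $p,q,s,r$, put
\[
\bd(f,g):=\inf_{|\lambda|=1}\|V_\phi f-\lambda V_\phi g\|_{L^q},\qquad
\bm(f,g):=\big\||V_\phi f|-|V_\phi g|\big\|_{W^{s,p}_r}.
\]
A signal $f$ is \emph{stable} if there is a $C<\infty$ such that $\bd(f,g)\leq C\,\bm(f,g)$ for all $g\in L^2(\R^d)$ with $V_\phi g\in W^{s,p}_r\cap L^q$. Otherwise it is \emph{unstable}.
\end{definition}

\subsection{History}
Phase retrieval by a frame is never uniformly stable in infinite dimensions \cite{CCD,AG1}. The standard obstruction is the sum and the difference of two nearly disjoint signals; see \cite{AG2} for the Gaussian window. Alharbi, Alshabhi, Freeman and Ghoreishi \cite{AAFG} proved that, in the $L^2$ norm, even local stability fails on a dense set. In the other direction, Grohs and Rathmair \cite{GR1,GR2} controlled the local stability constant for the Gaussian window, in weighted Sobolev norms, by a Cheeger constant. Rathmair \cite{Ra} obtained related bounds for some windows whose ambiguity functions decay more slowly, and a dense set of $L^2$-stable signals for the Gaussian window was recently found in \cite{BDPTR}.
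\medskip

Our subject is the dense instability theorem of Alaifari, Pineau, Taylor and Wellershoff \cite[Theorem 4]{APTW}. Its hypotheses are
\begin{equation}\label{hyp}
\begin{gathered}
p,q\in[1,\infty),\qquad r>0,\qquad 0\leq s<1+\tfrac1p,\qquad s'>s,\\
f\neq0,\qquad V_\phi f\in W^{s',p}_{2r}\cap L^q,
\end{gathered}
\end{equation}
and its conclusion is that there are unstable signals $f_\epsilon$ with $\|V_\phi f-V_\phi f_\epsilon\|_{W^{s',p}_r\cap L^q}$ arbitrarily small. The argument in \cite{APTW} adds to $f$ an infinite series of small modulated copies of $f$, called ripples, and estimates their interactions on a sequence of annuli.

\subsection{Main results}
Let $X$ be the Banach space of all signals $h$ for which
\[
\|h\|_X:=\|h\|_{L^2}+\|V_\phi h\|_{W^{s',p}_r}+\|V_\phi h\|_{L^q}<\infty,
\]
and set $\theta:=1-s/\min\{s',1+\frac1p\}\in(0,1]$.

\begin{theorem}[Generic instability]\label{thm:main}
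Assume \eqref{hyp}, and suppose that
\begin{equation}\label{smooth}
\langle\omega\rangle^\rho\, V_\phi h_0\in L^p\quad\text{for some }\rho>r/\theta\text{ and some }0\neq h_0\in L^2(\R^d).
\end{equation}
Then the stable signals form a meagre subset of $X$. In particular, for each $\epsilon>0$ there is an unstable $f_\epsilon$ with $\|V_\phi f-V_\phi f_\epsilon\|_{W^{s',p}_r\cap L^q}<\epsilon$.
\end{theorem}

\begin{remark}\label{rem:auto}
Condition \eqref{smooth} is a finite smoothness requirement on the window. It holds for every Schwartz window and all exponents, since we may take $h_0$ Schwartz. For an arbitrary window, it follows from \eqref{hyp} whenever $r<\theta\max\{2r,s'\}$; we check this at the end of Section~\ref{sec:inst}. In all these cases, Theorem~\ref{thm:main} contains \cite[Theorem 4]{APTW} exactly as stated.
\end{remark}

There is no condition like \eqref{smooth} in \cite{APTW}. Our second result shows that no proof can do without one. Write $\gamma(t)=2^{1/4}e^{-\pi t^2}$.

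\begin{theorem}[A ball of stable signals]\label{thm:counter}
There are a window $\phi\in L^2(\R)$ with $V_\phi\gamma\in W^{5/4,8}_{4/3}\cap L^{16}$ and constants $\epsilon,C>0$ such that
\[
\inf_{|\lambda|=1}\|V_\phi f-\lambda V_\phi g\|_{L^{16}}\leq C\,\big\||V_\phi f|-|V_\phi g|\big\|_{W^{1,8}_{2/3}}
\]
for all $f,g\in L^2(\R)$ with $\|V_\phi f-V_\phi\gamma\|_{W^{1,8}_{2/3}}<\epsilon$. Hence \cite[Theorem 4]{APTW} fails for this window, the signal $\gamma$, and $(p,q,s,s',r)=(8,16,1,\frac54,\frac23)$.
\end{theorem}

\begin{remark}
The gap in \cite{APTW} is in the passage from $L^p$ to $W^{s,p}$. That step shows that $\bm\to0$ along the chosen sequence. However, $\bd\to0$ as well: a ripple at distance $a$ has size at most $a^{-r}$, while under \eqref{hyp} interpolation bounds $\bm$ only by about $a^{-2r\theta}$. Condition \eqref{smooth} supplies the missing rate. We do not claim that the threshold $r/\theta$ is sharp.
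\end{remark}

The proof of Theorem~\ref{thm:main} takes from \cite{APTW} the shape and size of a ripple, the role of the weight $2r$, and the idea of combining the boundedness of $F\mapsto|F|$ with a frequency splitting. The simplification is that the signals with stability constant at most $N$ form a closed set, so that it is enough to exhibit one bad pair in each ball. This is the classical replacement of a gliding hump by a category argument. No ripples have to be summed, and so there are no interactions to estimate. Section~\ref{sec:inst} contains the whole proof. Section~\ref{sec:stab} is independent of it and proves Theorem~\ref{thm:counter}, using the reference wave principle of off-axis holography \cite{LU}.
\medskip

For $z=(x,\omega)$ we write $S_zh(t)=e^{-\pi ix\cdot\omega}e^{2\pi i\omega\cdot t}h(t-x)$. We use standard facts about the STFT from \cite{Gr}. One of them, a direct consequence of the inversion formula, is
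\begin{equation}\label{change}
|\langle k,\chi\rangle|\,|V_\phi g|\leq|V_\chi g|*|V_\phi k|,\qquad g,k,\chi,\phi\in L^2(\R^d).
\end{equation}

\section{Instability: One ripple and Baire's theorem}\label{sec:inst}
In this section we prove Theorem~\ref{thm:main}. Fix $\sigma$ with $s<\sigma<\min\{s',1+\frac1p\}$, so close to the upper endpoint that $\kappa:=1-s/\sigma$ satisfies $\rho\kappa>r$. We need two routine lemmas, whose proofs we postpone.

\begin{lemma}\label{lem:interp}
For $g,h\in X$ and $\Delta=|V_\phi g|-|V_\phi h|$, we have
\[
\bm(g,h)\lesssim\|\langle z\rangle^r\Delta\|_{L^p}+\|\Delta\|_{L^p}^{\kappa}\big(\|g\|_X+\|h\|_X\big)^{1-\kappa}.
\]
\end{lemma}

\begin{lemma}\label{lem:dense}
The set $X_0$ of all $h\in X$ with $(\langle z\rangle^{2r}+\langle\omega\rangle^\rho)V_\phi h\in L^p$ is dense in $X$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every stable signal in $X$ belongs to one of the sets
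\[
K_N:=\{h\in X:\ \bd(h,g)\leq N\,\bm(h,g)\text{ for all }g\in X\},\qquad N\in\mathbb{N}.
\]
If $h_n\to h$ in $X$, then $\bd(h_n,h)\to0$, and $\bm(h_n,h)\to0$ by Lemma~\ref{lem:interp}. Since $\bd$ and $\bm$ obey the triangle inequality, $K_N$ is closed. By Baire's theorem, it suffices to show that $K_N$ has no interior.

Suppose otherwise. By Lemma~\ref{lem:dense}, $K_N$ has an interior point $0\neq h\in X_0$. For $a\geq1$ and $0<\epsilon\leq1$, put
\[
t:=\epsilon a^{-r},\qquad h_\pm:=h\pm t\,S_{(0,ae_1)}h.
\]
Then $V_\phi h_\pm=A\pm tA_a$, where $A=V_\phi h$ and $A_a(x,\omega)=A(x,\omega-ae_1)$. This translation increases the weighted norm by a factor $O(a^r)$ and preserves the other norms, so $\|h_\pm-h\|_X\lesssim\epsilon\|h\|_X$. We can therefore fix $\epsilon$ so that $h_+\in K_N$ for all $a\geq1$. We now let $a\to\infty$, and split $\R^{2d}$ into the half-space $\Omega:=\{\omega_1\geq a/2\}$ and its complement.
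\medskip

\emph{The signals are far apart.} We have $\|A\|_{L^q(\Omega)}\to0$ and $\|A_a\|_{L^q(\Omega^c)}\to0$. Applying the triangle inequality on $\Omega^c$ and on $\Omega$ and adding gives
\[
2\|\mu A+\nu A_a\|_{L^q}\geq(|\mu|+|\nu|)\big(\|A\|_{L^q}-o(1)\big),
\]
uniformly in $\mu,\nu\in\mathbb{C}$. For $\mu=1-\lambda$ and $\nu=(1+\lambda)t$ we have $|\mu|+|\nu|\geq2t$. Hence
\begin{equation}\label{far}
\bd(h_+,h_-)\geq t\big(\|A\|_{L^q}-o(1)\big).
\end{equation}

\emph{Their data are close.} The function $\Delta=|A+tA_a|-|A-tA_a|$ is bounded in modulus by both $2|A|$ and $2|A_a|$. Use the first bound on $\Omega$ and the second on $\Omega^c$, where $|\omega_1|\leq|\omega_1-a|$. For either of the weights $w=1$ and $w=\langle z\rangle^r$, this yields
\begin{equation}\label{tail}
\|w\Delta\|_{L^p}\leq4\|wA\|_{L^p(|\omega_1|\geq a/2)}.
\end{equation}
As $h\in X_0$, it follows that $\|\langle z\rangle^r\Delta\|_{L^p}=o(a^{-r})$ and $\|\Delta\|_{L^p}=O(a^{-\rho})$. By Lemma~\ref{lem:interp},
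\[
\bm(h_+,h_-)=o(a^{-r})+O(a^{-\rho\kappa})=o(t).
\]
Together with \eqref{far}, this contradicts $h_+\in K_N$.
\end{proof}

We return to the two lemmas. The first rests on the following theorem of Bourdaud and Meyer \cite{BM} (see also \cite{Os}), on which \cite{APTW} also relies: if $1\leq p<\infty$ and $0<\sigma<1+\frac1p$, then $\||F|\|_{B^\sigma_{p,p}}\lesssim\|F\|_{B^\sigma_{p,p}}$ for real-valued $F$. The bound passes to complex-valued $F$ by the known averaging formula $|F|=\frac14\int_0^{2\pi}|\re(e^{i\alpha}F)|\,d\alpha$; compare \cite{HSW}.

\begin{proof}[Proof of Lemma~\ref{lem:interp}]
The case $s=0$ is trivial, so let $s>0$. Put $B=\|g\|_X+\|h\|_X$. Since $W^{s',p}\subset B^\sigma_{p,p}$, we have $\|\Delta\|_{B^\sigma_{p,p}}\lesssim B$. Summing over Littlewood--Paley pieces,
\[
\|\langle\nabla\rangle^s\Delta\|_{L^p}\lesssim\sum_{j\geq0}2^{js}\min\{\|\Delta\|_{L^p},2^{-j\sigma}B\}\lesssim\|\Delta\|_{L^p}^\kappa B^{1-\kappa}.\qedhere
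\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
We use G\aa rding's mollification. The shift $S_z$ acts on $V_\phi h$ by a translation, a character and a constant phase. These operations are strongly continuous on $W^{s',p}_r\cap L^q$. (For characters, note that $\langle\xi+u\rangle^{s'}\langle\xi\rangle^{-s'}-1$ is a symbol of order $-1$ with seminorms $O(|u|)$ for $|u|\leq1$, hence the Fourier transform of an $L^1$ function of norm $O(|u|)$.) So if $h\in X$ and $\eta_n\in C_c^\infty(\R^{2d})$ is an approximate identity, then
\[
h_n:=\int\eta_n(z)S_zh\,dz\longrightarrow h\quad\text{in }X.
\]
The operator $h\mapsto h_n$ has the Schwartz kernel $\int\eta_n(t-t',\omega)e^{\pi i\omega\cdot(t+t')}d\omega$, so $h_n$ is a Schwartz function. Now apply \eqref{change} with $g=h_n$, with $k=f$ or $k=h_0$, and with a Schwartz function $\chi$ not orthogonal to $k$. Since $V_\chi h_n$ decays rapidly, $V_\phi h_n$ inherits the weighted integrability of both $V_\phi f$ and $V_\phi h_0$. Thus $h_n\in X_0$.
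\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Verification of Remark~\ref{rem:auto}]
If $r<2r\theta$, take $h_0=f$ and $\rho=2r$. If $r<s'\theta$, take $h_0=f*\eta\neq0$ with $\widehat\eta\in C_c^\infty$, so that
\[
V_\phi h_0(x,\omega)=\int\eta(u)e^{-2\pi iu\cdot\omega}V_\phi f(x-u,\omega)\,du\in L^p.
\]
Let $Q_a$ be the smooth cutoff, in the variable $x$, which removes frequencies below $a/4$ and keeps those above $a/2$. The function $V_\phi h_0(\cdot,\omega)$ has spectrum in $\operatorname{supp}\widehat\eta-\omega$. So for large $a$, Bernstein's inequality gives
\[
\|V_\phi h_0\|_{L^p(|\omega|\geq a)}\leq\|Q_aV_\phi h_0\|_{L^p}\leq\|\eta\|_{L^1}\|Q_aV_\phi f\|_{L^p}\lesssim a^{-s'}.
\]
Hence \eqref{smooth} holds with any $\rho\in(r/\theta,s')$.
\end{proof}

\begin{remark}
The same proof shows that exponential concentration does not imply stability, which is the question of Rathmair discussed in \cite{APTW}. Take $d=1$ and $\phi=\gamma$. Replace $X_0$ by the span of the functions $S_z\gamma$, replace $X$ by its completion under $\|h\|_X+\|e^{|z|}V_\gamma h\|_{L^2}$, and take $t=\epsilon e^{-a}$. The right-hand side of \eqref{tail} is then $O(e^{-ca^2})$, so again $\bm(h_+,h_-)=o(t)$.
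\end{remark}

\section{Stability: A rough window}\label{sec:stab}
We now prove Theorem~\ref{thm:counter}. The idea is to give the window a tail, so that $V_\phi\gamma$ has size $|m|^{-5/3}$ near each distant lattice point $m$. This tail serves as a reference wave. Its interference with a ripple at $m$ oscillates at frequency $|m|$, so one derivative and a weight of order $2/3$ are just enough to detect the ripple.

\subsection{The window}
From now on $d=1$. With $[z,z']=x'\omega-x\omega'$, we have $S_zS_{z'}=e^{\pi i[z,z']}S_{z+z'}$. It is convenient to use $\tV_\phi u(z):=\langle u,S_z\phi\rangle=e^{\pi ix\omega}V_\phi u(z)$. The extra factor affects neither moduli nor products of the form $V_{\phi_1}u\,\overline{V_{\phi_2}v}$. We recall the ambiguity function relation, which follows from Moyal's identity:
\begin{equation}\label{amb}
\int V_\phi u(y)\overline{V_\phi v(y)}\,e^{2\pi i[y,z]}\,dy=\langle u,S_zv\rangle\,\overline{\langle\phi,S_z\phi\rangle}.
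\end{equation}
The modulation space $M^\mu$ consists of the tempered distributions with $\|u\|_{M^\mu}:=\|V_\gamma u\|_{L^\mu}<\infty$. We have $M^2=L^2\subset M^4$, and $M^4$ is reflexive with dual $M^{4/3}$ \cite[Chapters 11--12]{Gr}.

Let $\Lambda=4\mathbb{Z}^2$, $\gamma_z=S_z\gamma$ and $c_k=\langle k\rangle^{-5/3}$. Note that $c\in\ell^\mu(\Lambda)$ for all $\mu>6/5$. For $0<\tau\leq1$, define
\[
\psi:=\sum_{k\in\Lambda}c_k\gamma_k\in L^2(\R),\qquad\phi:=\gamma+\tau\psi.
\]
Implicit constants below do not depend on $\tau$.

\begin{lemma}\label{lem:window}
We have $V_\phi\gamma\in W^{5/4,8}_{4/3}\cap L^{16}$ and $\phi\in M^{4/3}$. Moreover, for almost every $\tau$, the function $V_\phi\phi$ is nonzero almost everywhere.
\end{lemma}

\begin{proof}
By the composition law,
\begin{equation}\label{gauss}
\tV_{\gamma_k}\gamma(z)=e^{-\pi i[z,k]}e^{-\pi|z+k|^2/2}.
\end{equation}
So the derivatives of order $j\leq2$ of the $k$-th term in the series for $V_\phi\gamma$ are $O(\langle k\rangle^{j-5/3}e^{-|z+k|^2})$. In particular, $|V_\gamma\phi(-z)|=|V_\phi\gamma(z)|\lesssim\langle z\rangle^{-5/3}$, which gives all the integrability claims. The sum of the terms with $2^n\leq\langle k\rangle<2^{n+1}$ has $W^{j,8}$ norm $O(2^{n(j-17/12)})$ for $j=0,2$. By interpolation, its $W^{5/4,8}$ norm is $O(2^{-n/6})$, which is summable.

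For each $z$, the number $V_\phi\phi(z)$ is a polynomial in $\tau$ with constant term $V_\gamma\gamma(z)\neq0$. The last claim follows from Fubini's theorem.
\end{proof}

For $u\in L^2(\R)$ and $m\in\Lambda$, let
\[
u^{m}(y):=\langle u,S_m\gamma_y\rangle,\qquad U_m(b):=\sup_{|y|\leq b}|u^m(y)|,\qquad U_m:=U_m(4).
\]
Then $|u^m(y)|=|V_\gamma u(m+y)|$, and $e^{\pi|y|^2/2}u^m(y)$ is an entire function of $y_1-iy_2$, namely a Bargmann transform. Writing $B$ for the unit disc, we claim that
\begin{equation}\label{sample}
\|u^m\|_{C^5(B)}\lesssim U_m,\qquad\|U(\tfrac12)\|_{\ell^4}\approx\|U\|_{\ell^4}\approx\|u\|_{M^4}.
\end{equation}
The first bound is Cauchy's estimate. The sub-mean value inequality gives $\|U(b)\|_{\ell^4}\lesssim_b\|u\|_{M^4}$, and $\|u\|_{M^4}\lesssim\|U\|_{\ell^4}$ because the discs of radius $4$ about $\Lambda$ cover the plane. Finally, the three circles theorem gives $U_m\lesssim U_m(\frac12)^{1/4}U_m(8)^{3/4}$, and H\"older's inequality completes the proof of \eqref{sample}.

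We also have
\begin{equation}\label{norms}
\|V_\phi u\|_{L^{16}}+\|V_\phi u\|_{L^\infty}\lesssim\|u\|_{M^4}\lesssim\|V_\phi u\|_{L^4}.
\end{equation}
Indeed, $|V_\phi u(m+y)|\leq2\sum_kc_kU_{m+k}$ for $|y|\leq4$, so the first inequality follows from Young's inequality and $c\in\ell^{16/13}$. For the second, \eqref{change} and $\langle\gamma,\phi\rangle\geq1$ give
\begin{equation}\label{reverse}
|V_\gamma u|\leq|V_\phi u|*|V_\gamma\gamma|.
\end{equation}

\subsection{Detecting ripples}
Put $\|H\|_*:=\|\langle z\rangle^{2/3}(|H|+|\nabla H|)\|_{L^4}$. The main estimate is the following.

\begin{proposition}\label{prop:holo}
There is an absolute constant $C_0$ such that for all $0<\tau\leq1$, $R\geq1$ and $u,v\in L^2(\R)$, the function $H=2\re(V_\phi u\,\overline{V_\phi v})$ satisfies
\[
\tau\|u\|_{M^4}\leq C_0\Big(\|H\|_*+\sum_{|m|\leq R}U_m+\big(\tau^2+R^{-1}+\|v-\gamma\|_{M^4}\big)\|u\|_{M^4}\Big).
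\]
\end{proposition}

To prove it, we test against wave packets whose position and frequency are both given by $m\in\Lambda$. Define the seminorms
\[
N_m(H):=c_m^{-1}\sup_\chi\Big|\int H(m+y)e^{2\pi i[y,m]}\chi(y)\,dy\Big|,
\]
where $\chi$ ranges over the functions in $C_c^\infty(B)$ with $\|\chi\|_{C^5}\leq1$. One integration by parts gives $N_m(H)\lesssim\langle m\rangle^{2/3}\int_{m+B}(|H|+|\nabla H|)$, whence
\begin{equation}\label{data}
\|N_m(H)\|_{\ell^4_m}\lesssim\|H\|_*.
\end{equation}
Since $[m,k]$ is an even integer for $m,k\in\Lambda$, the composition law gives
\begin{equation}\label{local}
\tV_{\gamma_k}u(m+y)=e^{-\pi i[y,m+2k]}\,u^{m+k}(y).
\end{equation}

\begin{lemma}\label{lem:bilinear}
If $\phi_1,\phi_2\in\{\phi,\psi\}$, then $\|N_m(V_{\phi_1}u\,\overline{V_{\phi_2}v})\|_{\ell^4_m}\lesssim\|u\|_{M^4}\|v\|_{M^4}$.
\end{lemma}

\begin{proof}
Let $W_m$ be defined for $v$ as $U_m$ is for $u$. Expand both windows in the functions $\gamma_k$; the coefficients are at most $2c_k$. By \eqref{local}, the $(k,l)$ term in the integrand of $N_m$ is a multiple of
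\[
e^{-2\pi i[y,j]}\,u^{m+k}\,\overline{v^{m+l}}\,\chi,\qquad j:=k-l-m.
\]
By \eqref{sample} and five integrations by parts, its integral is $O(\langle j\rangle^{-5}U_{m+k}W_{m+l})$. Also $\langle m\rangle\lesssim\langle j\rangle\max\{\langle k\rangle,\langle l\rangle\}$, so $c_kc_l/c_m\lesssim\langle j\rangle^{2}(c_k+c_l)$. Therefore
\[
N_m\lesssim\sum_{k,l}\langle j\rangle^{-3}(c_k+c_l)U_{m+k}W_{m+l}
\lesssim\Big(\sum_{k,l}\langle j\rangle^{-3}U_{m+k}^4W_{m+l}^4\Big)^{1/4},
\]
by H\"older's inequality and $c\in\ell^{4/3}$. In the variables $k'=m+k$ and $l'=m+l$ we have $j=k'-l'-m$. Summing fourth powers, first over $m$, gives $\sum_mN_m^4\lesssim\|U\|_{\ell^4}^4\|W\|_{\ell^4}^4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:holo}]
We have $H=\tau I+\tau\overline I+E+\overline E$, where
\[
I=V_\gamma u\,\overline{V_\psi\gamma},\qquad
E=V_\phi u\,\overline{V_\gamma\gamma}+\tau^2V_\psi u\,\overline{V_\psi\gamma}+V_\phi u\,\overline{V_\phi(v-\gamma)}.
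\]
By \eqref{norms}, the first term of $E$ is pointwise $O(e^{-\pi|z|^2/2}\|u\|_{M^4})$. Lemma~\ref{lem:bilinear} applies to the other two terms and to their conjugates. Hence
\begin{equation}\label{error}
\|N_m(E+\overline E)\|_{\ell^4(|m|>R)}\lesssim\big(R^{-1}+\tau^2+\|v-\gamma\|_{M^4}\big)\|u\|_{M^4}.
\end{equation}

Next we compute the reference wave. By \eqref{gauss}, $\tV_\psi\gamma(m+y)=c_me^{\pi i[y,m]}\Theta_m(y)$, where
\[
\Theta_m(y)=\sum_{n\in\Lambda}\frac{c_{n-m}}{c_m}\,e^{-\pi i[y,n]}e^{-\pi|y+n|^2/2}.
\]
Since $c_{n-m}/c_m\leq2\langle n\rangle^2$, the functions $\Theta_m$ are uniformly bounded in $C^5(B)$. On $B$, the term $n=0$ has modulus at least $e^{-\pi/2}$, and the remaining terms total less than $10^{-3}$. So $|\Theta_m|\geq1/5$ there. Using \eqref{local} with $k=0$, we find
\[
I(m+y)=c_m\,e^{-2\pi i[y,m]}\,u^m(y)\overline{\Theta_m(y)}.
\]
In $N_m(\overline I)$, the phase is $e^{4\pi i[y,m]}$, and one integration by parts gives
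\begin{equation}\label{twin}
N_m(\overline I)\lesssim\langle m\rangle^{-1}U_m.
\end{equation}
In $N_m(I)$, the phases cancel. Let $\eta\in C_c^\infty(\frac14B)$ be radial with integral one. For $|y_0|\leq\frac12$, the test function $\chi(y)=\eta(y-y_0)e^{\pi|y|^2/2}/\overline{\Theta_m(y)}$ has $C^5$ norm $O(1)$, and the mean value property gives $\int u^m\overline{\Theta_m}\chi=e^{\pi|y_0|^2/2}u^m(y_0)$. Thus
\[
\tau U_m(\tfrac12)\lesssim\tau N_m(I)\leq N_m(H)+N_m(\overline I)+N_m(E+\overline E).
\]
Take the $\ell^4$ norm over $|m|>R$ and insert \eqref{data}, \eqref{error} and \eqref{twin}. Adding the terms with $|m|\leq R$ and using \eqref{sample} proves the proposition.
\end{proof}

\subsection{Compactness argument}
Proposition~\ref{prop:holo} rules out instabilities at infinity. The rest is handled by uniqueness and compactness.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
By Lemma~\ref{lem:window}, we may fix $\tau\in(0,1]$ with $C_0\tau\leq\frac14$ and $V_\phi\phi\neq0$ almost everywhere. Fix $R\geq1$ with $C_0/R\leq\tau/4$. Write $A=V_\phi\gamma$ and $Y=W^{1,8}_{2/3}$. By H\"older's and Sobolev's inequalities, $Y\subset L^4\cap L^{16}$.

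If the theorem fails, there are $f_n,g_n\in L^2(\R)$ whose transforms $F_n=V_\phi f_n$ and $G_n=V_\phi g_n$ satisfy $F_n\to A$ in $Y$ and
\begin{equation}\label{bad}
\inf_{|\lambda|=1}\|F_n-\lambda G_n\|_{L^{16}}>n\|\Delta_n\|_Y,\qquad\Delta_n:=|F_n|-|G_n|.
\end{equation}
The left-hand side is at most $2\|F_n\|_{L^{16}}+\|\Delta_n\|_{L^{16}}\lesssim1+\|\Delta_n\|_Y$. Hence $\Delta_n\to0$ in $Y$, and $|G_n|\to|A|$ in $L^4$. We pass to subsequences freely.
\medskip

\emph{Step 1: Both sequences converge to $\gamma$, up to phases.} By \eqref{norms}, $f_n\to\gamma$ in $M^4$ and $(g_n)$ is bounded in $M^4$. Let $g$ be a weak limit of $(g_n)$. Passing to the limit in \eqref{reverse} gives $|V_\gamma g|\leq|A|*|V_\gamma\gamma|\in L^2$, so $g\in L^2$. As $\phi\in M^{4/3}$, we have $G_n\to V_\phi g$ pointwise, and therefore $|V_\phi g|=|A|$. The $L^4$ norms converge too, so $G_n\to V_\phi g$ in $L^4$, and $g_n\to g$ in $M^4$ by \eqref{norms}.

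Since $V_\phi\phi\neq0$ almost everywhere, \eqref{amb} shows that $g$ and $\gamma$ have the same ambiguity function. Thus $g$ is a unimodular multiple of $\gamma$. Multiplying $f_n$ and $g_n$ by unimodular constants, which does not affect \eqref{bad}, we arrange that
\[
\langle f_n,\gamma\rangle>0,\qquad\langle g_n,\gamma\rangle>0,\qquad f_n,g_n\to\gamma\ \text{ in }M^4.
\]

\emph{Step 2: Linearization.} Put $u_n=(f_n-g_n)/\|f_n-g_n\|_{M^4}$ and $v_n=(f_n+g_n)/2$. Then
\[
H_n:=2\re(V_\phi u_n\overline{V_\phi v_n})=\frac{|F_n|^2-|G_n|^2}{\|f_n-g_n\|_{M^4}}=\frac{\Delta_n(2|F_n|-\Delta_n)}{\|f_n-g_n\|_{M^4}}.
\]
The product rule and H\"older's inequality give $\|PQ\|_*\lesssim\|P\|_Y\|Q\|_Y$. Since $|\nabla|F_n||\leq|\nabla F_n|$, the last numerator has norm $\|\cdot\|_*\lesssim\|\Delta_n\|_Y$. By \eqref{norms} and \eqref{bad}, the denominator is $\gtrsim n\|\Delta_n\|_Y$. Hence $\|H_n\|_*\to0$.
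\medskip

\emph{Step 3: $V_\gamma u_n\to0$ locally uniformly.} By \eqref{norms}, $V_\phi u_n\overline{V_\phi(v_n-\gamma)}\to0$ uniformly. So $\re(V_\phi u_n\overline A)\to0$ as tempered distributions. Taking Fourier transforms with \eqref{amb}, we obtain
\[
\big(\langle u_n,\gamma_z\rangle+\overline{\langle u_n,\gamma_{-z}\rangle}\big)\,\overline{\langle\phi,S_z\phi\rangle}\longrightarrow0
\]
in the same sense. The functions $\langle u_n,\gamma_z\rangle$ are uniformly bounded by \eqref{sample}. By Montel's theorem, we may assume that $e^{\pi|z|^2/2}\langle u_n,\gamma_z\rangle$ converges locally uniformly to an antiholomorphic function $\Phi$. As $V_\phi\phi\neq0$ almost everywhere, $\Phi(z)=-\overline{\Phi(-z)}$. The right-hand side is holomorphic, so $\Phi$ is a purely imaginary constant. But $\Phi(0)=\lim\langle u_n,\gamma\rangle$ is real, so $\Phi=0$.
\medskip

Finally, apply Proposition~\ref{prop:holo} to $u_n$ and $v_n$, and let $n\to\infty$. Since $\|u_n\|_{M^4}=1$, Steps 1--3 leave us with
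\[
\tau\leq C_0(\tau^2+R^{-1})\leq\tau/2,
\]
which is absurd.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG1} R.~Alaifari and P.~Grohs, \emph{Phase retrieval in the general setting of continuous frames for Banach spaces}, SIAM J. Math. Anal. 49 (2017), 1895--1911.

\bibitem{AG2} R.~Alaifari and P.~Grohs, \emph{Gabor phase retrieval is severely ill-posed}, Appl. Comput. Harmon. Anal. 50 (2021), 401--419.

\bibitem{APTW} R.~Alaifari, B.~Pineau, M.~A.~Taylor and M.~Wellershoff, \emph{Cheeger's constant for the Gabor transform and ripples}, arXiv:2512.18058 (2025).

\bibitem{AAFG} W.~Alharbi, S.~Alshabhi, D.~Freeman and D.~Ghoreishi, \emph{Locality and stability for phase retrieval}, arXiv:2210.03886 (2022).

\bibitem{BDPTR} S.~Bertolini, J.~de Dios Pont, B.~Pineau, M.~A.~Taylor and J.~P.~G.~Ramos, \emph{$L^2$-stability for STFT phase retrieval}, arXiv:2605.20527 (2026).

\bibitem{BM} G.~Bourdaud and Y.~Meyer, \emph{Fonctions qui op\`erent sur les espaces de Sobolev}, J. Funct. Anal. 97 (1991), 351--360.

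\bibitem{CCD} J.~Cahill, P.~G.~Casazza and I.~Daubechies, \emph{Phase retrieval in infinite-dimensional Hilbert spaces}, Trans. Amer. Math. Soc. Ser. B 3 (2016), 63--76.

\bibitem{Gr} K.~Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, 2001.

\bibitem{GR1} P.~Grohs and M.~Rathmair, \emph{Stable Gabor phase retrieval and spectral clustering}, Comm. Pure Appl. Math. 72 (2019), 981--1043.

\bibitem{GR2} P.~Grohs and M.~Rathmair, \emph{Stable Gabor phase retrieval for multivariate functions}, J. Eur. Math. Soc. 24 (2022), 1593--1615.

\bibitem{HSW} L.~E.~Hientzsch, R.~Scandone and R.~Wegner, \emph{Boundedness and continuity of phase-corrected gradients on Sobolev spaces}, arXiv:2610.35584 (2026).

\bibitem{LU} E.~N.~Leith and J.~Upatnieks, \emph{Reconstructed wavefronts and communication theory}, J. Opt. Soc. Amer. 52 (1962), 1123--1130.

\bibitem{Os} P.~Oswald, \emph{On the boundedness of the mapping $f\to|f|$ in Besov spaces}, Comment. Math. Univ. Carolin. 33 (1992), 57--66.

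\bibitem{Ra} M.~Rathmair, \emph{Stable STFT phase retrieval and Poincar\'e inequalities}, arXiv:2407.00398 (2024).
\end{thebibliography}

\end{document}
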